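# Extending eventually different families to definable maximal ones

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every analytic eventually different family is contained in a coanalytic maximal one. "Coanalytic" can be improved to "Borel" if and only if $\omega_1^{L[a]}<\omega_1$ for every real $a$. The same hypothesis is equivalent to every closed eventually different family having a closed maximal extension.

## Introduction

A family of functions in $\omega^\omega$ is *eventually different* (ED) if any two of its members agree at only finitely many places. It is *MED* if it is maximal with this property. The analogous maximal families of sets cannot be simply definable:

**Theorem [Ma]:** No infinite mad family is analytic.

Horowitz and Shelah discovered that functions behave differently, and Schrittesser lowered the complexity of their example:

**Theorem [HwSh]:** Some MED family is Borel.

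**Theorem [Sc]:** Some MED family is closed, even effectively closed.

Closed families have since been found that are maximal modulo various ideals ([HLSZ], [HZZ]), or whose finite powers are all maximal ([Sb]). On the negative side, no analytic family stays maximal on every infinite set of coordinates ([Ra]).

Each of these constructions produces one specially designed family. Zorn's lemma gives more, since it extends *any given* ED family to a maximal one. We determine how much of this stronger statement holds definably. An analytic ED family always has a coanalytic maximal extension. Borel maximal extensions always exist exactly when $\omega_1$ is inaccessible to reals, and then closed families have closed maximal extensions. In particular, the coanalytic bound is optimal in ZFC. We also characterize the individual Borel families that have a Borel maximal extension. The existence of Borel and of closed MED families is the case of the empty family. Finally, after a Mahlo cardinal is collapsed, *every* ED family in $L(\mathbb R)$ has a maximal extension there.

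Several ideas are borrowed.

- Catching a function by copying it on its own member of an almost disjoint family is the idea of [HwSh].
- Closedness is obtained by coding witnesses in [Sc], [HLSZ] and [Sb]. Claim 4 is a version that leaves a given family undisturbed.
- Claim 3 uses a tree derivative in the manner of [To1], and is akin to the Borel extraction theorem of [De].
- The derivative in claim 7 is of the kind used in [So], and the passage from $\mathbf\Sigma^1_2$ to $\mathbf\Pi^1_1$ follows [To2].
- Claim 9 uses Todorcevic's square-bracket operation [Td].

We work in ZF+DC, except in theorem 10. We use the theorems of Lusin, Souslin, Kondô, Shoenfield and Solovay as they appear in [Ke] and [Je].

## The proof

We identify functions with their graphs. Write $X\perp Y$ if $X\cap Y$ is finite, and $X\perp\mathcal A$ if $X\perp Y$ for all $Y\in\mathcal A$. Let $\mathcal A^\perp$ be the set of *total* functions $f\perp\mathcal A$. A *Cantor family* is an ED family homeomorphic to $2^\omega$.

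**Theorem 1 (ZF+DC):**

A. Every analytic ED family is contained in a coanalytic MED family.

B. The following are equivalent:

1. $\omega_1^{L[a]}<\omega_1$ for every real $a$.
2. Every analytic ED family is contained in a Borel MED family.
3. Every closed ED family is contained in a closed MED family.
4. Every closed ED family is contained in an analytic MED family.

C. For a Borel ED family $\mathcal A$, the following are equivalent:

1. $\mathcal A$ is contained in an analytic MED family.
2. $\mathcal A^\perp$ contains a Cantor family, or has a countable (possibly finite or empty) maximal ED subfamily.
3. There is a closed $\mathcal C$ such that $\mathcal A\cup\mathcal C$ is MED.

For example, C(2) holds whenever one function eventually dominates all members of $\mathcal A$. So every compact ED family lies in a closed MED family, with no extra hypothesis.

The domain and range $\omega$ may be replaced by any countably infinite sets. We fix an injective coding $\#$ of hereditarily finite sets by natural numbers, and "first" refers to this coding.

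**Definition and claim 2:**

a. A set $\mathcal J\subseteq\omega^\omega$ is *closed under mixing* if $h\in\mathcal J$ whenever $h\in\omega^\omega$ and $h\subseteq f\cup g$ for some $f,g\in\mathcal J$.

b. For $f\in\omega^\omega$ let $D_f=\{\#(f\restriction n):n<\omega\}$. These sets are infinite and pairwise almost disjoint.

c. Let $T$ be a tree on $\omega\times\lambda$, where $\lambda$ is an ordinal. Then $\mathrm{proj}[T]$ is the set of first coordinates of its branches. For $u\in T$, let $T(u)$ be the tree of first coordinates of the nodes of $T$ comparable with $u$.

d. Let $\mathcal A$ be ED. Then $\mathcal A^\perp$ is closed under mixing, and is coanalytic if $\mathcal A$ is analytic. The MED families containing $\mathcal A$ are the sets $\mathcal A\cup E$ with $E$ a maximal ED subfamily of $\mathcal A^\perp$.

e. Every analytic ED family $\mathcal A$ is contained in a Borel ED family.

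**Proof (of clause (e)):** For analytic $\mathcal X$, the set
$$\mathcal X'=\{f:(\forall g\in\mathcal X)(f=g\vee f\perp g)\}$$
is coanalytic. By separation there is a Borel $\mathcal B$ with $\mathcal A\subseteq\mathcal B\subseteq\mathcal A'$. Then $\mathcal A\subseteq\mathcal B\cap\mathcal B'$. Separating again gives a Borel set between these two, and it is ED. $\square$

The next claim supplies the Borel choices that we need. Its proof is postponed.

**Claim 3:** Let $\mathcal B$ be a Borel ED family. For $X\subseteq\omega\times\omega$, let $\|X\|$ denote either $|X|$ throughout, or $\sup_j|\{v:(j,v)\in X\}|$ throughout. Call $X$ *large* if $\|X\|$ is infinite.

There is a Borel function $\Phi_{\mathcal B}$ which assigns to each large $X$ a large subset having infinite intersection with at most one member of $\mathcal B$. Moreover, the set of large $X$ with $\Phi_{\mathcal B}(X)\perp\mathcal B$ is Borel.

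Unless we say otherwise, $\Phi_{\mathcal B}$ refers to $\|X\|=|X|$.

**Claim 4:** Let $P$ be a Cantor family. Let $\mathcal P$ be a Borel almost disjoint family of infinite partial functions such that $p\perp P$ for all $p\in\mathcal P$. Then there are $Q\subseteq P$, a bijection $e\mapsto p_e$ from $Q$ onto $\mathcal P$, and total functions $\hat e$ $(e\in P)$ such that:

a. If $e\in Q$, then $\hat e$ agrees with $p_e$ on an infinite subset of $\mathrm{dom}(p_e)$, and with $e$ off that subset.

b. If $e\notin Q$, then $\hat e$ differs from $e$ at finitely many places.

c. $P[\mathcal P]:=\{\hat e:e\in P\}$ is a closed ED family.

**Proof:** Let $K=\omega\cup\{\infty,*\}$ be the compact space in which $n\to\infty$ and all points other than $\infty$ are isolated. View partial functions as elements of $K^\omega$, with $*$ meaning "undefined". The space $Z=K^\omega\times2^\omega$ is homeomorphic to $2^\omega$, so fix a homeomorphism $z\mapsto e_z$ from $Z$ onto $P$.

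The Borel set $\mathcal P$ is a continuous injective image of a closed subset of $\omega^\omega$. Hence some $G_\delta$ set $G\subseteq Z$ projects bijectively onto $\mathcal P$. The infinite subsets of $\omega$ form a complete $\mathbf\Pi^0_2$ set, so there is a continuous map $z\mapsto N_z\subseteq\omega$ such that $N_z$ is infinite iff $z\in G$.

For $z=(p,w)$, let $d_z$ be the set of those $j$ which, for some $n\in N_z$, are the least $j\ge n$ with $p(j)\ne *$. Then $d_z$ depends continuously on $z$, and it is infinite iff $z\in G$. Let $h_z\in K^\omega$ agree with $p$ on $d_z$ and with $e_z$ elsewhere. The map $z\mapsto h_z$ is continuous and $Z$ is compact, so
$$\mathcal C_0=\{h_z:z\in Z\}\cap\omega^\omega$$
is closed in $\omega^\omega$. If $h_z\in\omega^\omega$, put $\hat e_z=h_z$.

The remaining $z$ are those for which $h_z$ takes the value $\infty$. They form an $F_\sigma$ set disjoint from $G$. As $Z$ is zero-dimensional, this set is a disjoint union of compact sets $Z_n$ $(n<\omega)$. For $z\in Z_n$, let $\hat e_z$ be $e_z$ with its value at $0$ changed to $n$. These functions form a locally finite union of compact sets, hence a closed set $\mathcal C_1$.

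Let $Q=\{e_z:z\in G\}$, and let $p_{e_z}$ be the first coordinate of $z$. Clauses (a) and (b) hold, and $P[\mathcal P]=\mathcal C_0\cup\mathcal C_1$ is closed. It is ED by (a) and (b), since the members of $P$ and of $\mathcal P$ are all pairwise almost disjoint. $\square$

**Claim 5:** If $\mathcal A$ is a Borel ED family and $\mathcal A^\perp$ contains a Cantor family $P$, then $\mathcal A\cup\mathcal C$ is MED for some closed $\mathcal C$.

**Proof:** Let $\mathcal B=\mathcal A\cup P$, and put
$$p_f=\Phi_{\mathcal B}(f\restriction D_f),\qquad H=\{f:p_f\perp\mathcal B\}.$$
The $p_f$ have pairwise almost disjoint domains. So $\mathcal P=\{p_f:f\in H\}$ is almost disjoint, and it is Borel, being an injective Borel image of a Borel set.

Let $\mathcal C=P[\mathcal P]$. Then $\mathcal C\subseteq\mathcal A^\perp$, so $\mathcal A\cup\mathcal C$ is ED. To prove maximality, let $f\in\omega^\omega$.

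**Case I: $f\in H$.** Some member of $\mathcal C$ contains an infinite part of $p_f\subseteq f$.

**Case II: $f\notin H$.** Then $p_f\cap e$ is infinite for some $e\in\mathcal B$. If $e\in\mathcal A$, we are done. If $e\in P$, then $\hat e$ differs from $e$ only on a finite set or on a subset of some $D_g$ with $g\in H$. Since $D_f\perp D_g$, the set $p_f\cap\hat e$ is infinite. $\square$

We turn to the case where there is no Cantor family.

**Claim 6:** Let $T$ be a nonempty tree on $\omega\times\lambda$, and let $E$ be an ED family such that $[T(u)]\cap E$ is infinite for every $u\in T$. If $\mathcal J\supseteq\mathrm{proj}[T]$ is closed under mixing, then $\mathcal J$ contains a Cantor family.

**Proof:** At stage $n$ we choose first $u_\sigma\in T$ for $\sigma\in2^n$, then $h_\sigma\in[T(u_\sigma)]\cap E$, and then $k_n$. We require:

a. $0=k_0<k_1<\cdots$.

b. If $n\le1$, then $u_\sigma$ is the root. If $n\geq2$ and $\tau=\sigma\restriction(n-2)$, then $u_\sigma$ extends $u_\tau$ and has first coordinate $h_\tau\restriction k_{n-1}$.

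c. If $\sigma\ne\sigma'$ are in $2^n$ and $j\ge k_n$, then $h_\sigma(j)\ne h_{\sigma'}(j)$.

Clause (b) can be met because $h_\tau\in[T(u_\tau)]$ and $lg(u_\tau)<k_{n-1}$. For clause (c), choose the $h_\sigma$ distinct, which the hypothesis allows, and use that $E$ is ED.

For $x\in2^\omega$, let $g_x$ agree with $h_{x\restriction n}$ on $[k_n,k_{n+1})$ for each $n$. The map $x\mapsto g_x$ is continuous, and by (c) its range is a Cantor family.

The nodes $u_{x\restriction n}$ with $n$ even determine a branch of $T$, and so do those with $n$ odd. Let $f_0,f_1\in\mathcal J$ be the first coordinates of these branches. On $[k_n,k_{n+1})$, the function $g_x$ agrees with the first coordinate of $u_{x\restriction(n+2)}$. Hence $g_x\subseteq f_0\cup f_1$, and $g_x\in\mathcal J$. $\square$

**Claim 7:** Suppose that $\mathcal J\subseteq\omega^\omega$ is $\Pi^1_1(a)$, is closed under mixing, and contains no Cantor family. Then $\mathcal J$ has a $\mathbf\Sigma^1_2$ maximal ED subfamily. If $\omega_1^{L[a]}<\omega_1$, it has a countable one.

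**Proof:** We first show:

$(*)$ Let $T\in L[a]$ be a tree with $\mathrm{proj}[T]\subseteq\mathcal J$, and let $E\in L[a]$ be ED. Then there is a family $(S_u:u\in T)\in L[a]$ of trees on $\omega$ such that each $[S_u]\cap E$ is finite and, in $V$, $\mathrm{proj}[T]\subseteq\bigcup_u[S_u]$.

Let $T_0=T$, let
$$T_{\xi+1}=\{u\in T_\xi:[T_\xi(u)]\cap E\text{ is infinite}\},$$
and take intersections at limits. This decreasing sequence of trees is computed correctly in $L[a]$. By claim 6, its eventual value is empty. For $u\in T_\xi\setminus T_{\xi+1}$ let $S_u=T_\xi(u)$. Every branch of $T$ lies in some $[T_\xi]\setminus[T_{\xi+1}]$. It then passes through some $u\in T_\xi\setminus T_{\xi+1}$, and its first coordinate lies in $[S_u]$. This proves $(*)$.

Now let $T\in L[a]$ be the Shoenfield tree on $\omega\times\omega_1$ with $\mathrm{proj}[T]=\mathcal J$.

**Case I: $\omega_1^{L[a]}<\omega_1$.** Work in $L[a]$. List the trees on $\omega$ in order type $\omega_1^{L[a]}$, each occurring infinitely often. When a tree $S$ comes up, choose, if possible, a member of $[S]\cap\mathcal J$ that is eventually different from all functions chosen earlier. Let $E$ be the set of chosen functions. In $V$ it is a countable ED subfamily of $\mathcal J$.

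Suppose that $g\in\mathcal J\cap E^\perp$ in $V$. By $(*)$, $g\in[S]$ for some $S\in L[a]$ with $[S]\cap E$ finite. At each stage devoted to $S$, the existence of a suitable function is a $\Sigma^1_2$ statement about reals of $L[a]$, and $g$ witnesses it. By Shoenfield absoluteness, a new member of $[S]$ was chosen at each such stage. So $[S]\cap E$ is infinite, a contradiction.

**Case II: $\omega_1^{L[a]}=\omega_1$.** For $\beta<\omega_1$ let $T^\beta=T\cap(\omega\times\beta)^{<\omega}$ and $\mathcal J_\beta=\mathrm{proj}[T^\beta]$. These sets increase to $\mathcal J$. By $(*)$ for $T^\beta$, it is true in $L[a]$ that every ED subfamily of $\mathcal J_\beta$ is countable. In $L[a]$, let $C_\beta$ be the $<_{L[a]}$-least maximal ED subfamily of $\mathcal J_\beta$ containing $\bigcup_{\alpha<\beta}C_\alpha$.

For a countable $C$, the statement $C\subseteq\mathcal J_\beta$ says that certain countable trees are ill-founded. The statement $\mathcal J_\beta\cap C^\perp=\emptyset$ says that a countable tree is well-founded. This is the tree searching for a branch $(g,y)$ of $T^\beta$, together with a bound on $g\cap f$ for each $f\in C$. Both statements are therefore absolute between $L[a]$ and $V$, and are $\Delta_1(a)$ over $L_{\omega_1}[a]$.

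By absoluteness, $E=\bigcup_\beta C_\beta$ is a maximal ED subfamily of $\mathcal J$ in $V$. It is $\Sigma_1(a)$ over $L_{\omega_1}[a]$, hence $\Sigma^1_2(a)$. $\square$

The last ingredient is the following counterexample, which we construct after deriving the theorem.

**Claim 8:** If $\omega_1^{L[a]}=\omega_1$ for some real $a$, then some closed ED family is contained in no analytic MED family.

**Proof of theorem 1:** C. Assume (1), as witnessed by $\mathcal E$. Then $\mathcal E\setminus\mathcal A$ is an analytic maximal ED subfamily of $\mathcal A^\perp$, and the perfect set theorem gives (2).

Assume (2). If there is a Cantor family, use claim 5. Otherwise, list the countable maximal subfamily without repetition, and change the value at $0$ of its $n$th member to $n$. The result is closed, so (3) holds. Clearly (3) implies (1).

B. Assume (1). By claim 7, every Borel ED family satisfies C(2), and hence C(3). This gives (3), and together with 2(e) it gives (2). Each of (2) and (3) implies (4), and (4) implies (1) by claim 8.

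A. By 2(e) we may assume that the given family $\mathcal A$ is Borel. Apply the second version of claim 3 to $\mathcal A$ and the set $\{(j,v):j\text{ even},\ v\le j\}$. From the resulting set remove the exceptional member of $\mathcal A$, if there is one. We get $Y\perp\mathcal A$ whose columns are finite and of unbounded size.

Choose $j_0<j_1<\cdots$ such that column $j_n$ of $Y$ has at least $2^n$ points, and let $D=\{j_n:n<\omega\}$. Label $2^n$ points of column $j_n$ by the binary sequences of length $n$. For $w\in2^\omega$, let $c_w:D\to\omega$ pick in column $j_n$ the point labelled $w\restriction n$. The $c_w$ form a Cantor family on $D$, and $c_w\perp\mathcal A$.

The set $\omega\setminus D$ is infinite. Let $\mathcal J$ be the set of $g:\omega\setminus D\to\omega$ with $g\perp\mathcal A$. If $\mathcal J$ contains a Cantor family, parametrize it homeomorphically as $\{g_w:w\in2^\omega\}$. Then $\{g_w\cup c_w:w\in2^\omega\}$ is a Cantor family in $\mathcal A^\perp$, and claim 5 applies.

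Otherwise, claim 7 gives a $\mathbf\Sigma^1_2$ maximal ED subfamily $E$ of $\mathcal J$. By Kondô's theorem, some coanalytic $F\subseteq\omega^{\omega\setminus D}\times2^\omega$ projects bijectively onto $E$. Fix a Borel injection $\iota$ of this product into $2^\omega$, and let
$$\mathcal C=\{g\cup c_{\iota(g,w)}:(g,w)\in F\}.$$
This is the image of $F$ under a Borel injection of the whole product, so it is coanalytic. It is an ED subfamily of $\mathcal A^\perp$. If $f\in\mathcal A^\perp$, then $f\restriction(\omega\setminus D)\in\mathcal J$. So $f$ has infinite intersection with a member of $E$, and hence with a member of $\mathcal C$. Thus $\mathcal A\cup\mathcal C$ is MED. $\square$

For claim 8 we need an uncountable set with no perfect subset that carries a strong colouring.

**Claim 9:** Assume $\omega_1^{L[a]}=\omega_1$. There are an uncountable $\mathbf\Sigma^1_2$ set $R\subseteq2^\omega$ with no perfect subset, and a Borel map $(z,s)\mapsto\chi_z(s)$ from $2^\omega\times2^{<\omega}$ to $\omega$, such that every uncountable $X\subseteq R$ has a member $z$ satisfying:

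$(**)$ For all $n,k$ there is $r\in X\setminus\{z\}$ such that $r\restriction n=z\restriction n$ and $\chi_z(r\restriction m)=k$ for all large enough $m$.

**Proof:** We recall the argument of [Td], because we need a definable colouring that works for all uncountable sets of $V$.

Let $y_\alpha$ be the $\alpha$th element of $2^\omega$ under $<_{L[a]}$, and let $i_\beta:\beta\to\omega$ be the $<_{L[a]}$-least injection. Let $\Delta(\alpha,\beta)$ be the first place where $y_\alpha$ and $y_\beta$ differ. For $\alpha<\beta<\omega_1$ put
$$[\alpha\beta]=\min\big(\{\xi\in[\alpha,\beta):i_\beta(\xi)\le\Delta(\alpha,\beta)\}\cup\{\beta\}\big).$$

For uncountable $I\subseteq\omega_1$, the values $[\alpha\beta]$ on pairs from $I$ include a club. To see this, let $I_s=\{\alpha\in I:s\subset y_\alpha\}$. Consider the club of limit ordinals $\delta$ such that each countable $I_s$ is contained in $\delta$ and each uncountable $I_s$ is cofinal in $\delta$. Given such a $\delta$, take $\beta\in I$ above $\delta$, and let $n=i_\beta(\delta)$. The set $I_{y_\beta\restriction n}$ contains $\beta$, so it is uncountable. Hence for some $m\ge n$ the set $\{\alpha\in I:\Delta(\alpha,\beta)=m\}$ is uncountable. It has the form $I_s$, so it has a member $\alpha<\delta$ above the finitely many $\xi<\delta$ with $i_\beta(\xi)\le m$. Then $[\alpha\beta]=\delta$.

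The $t\in2^{<\omega}$ for which $\{\delta:t\subset y_\delta\}$ is stationary form a perfect tree, because the nonstationary ideal is countably complete. Fix an infinite antichain $(t_k:k<\omega)$ in this tree. Let $c(\alpha,\beta)=k$ if $t_k\subset y_{[\alpha\beta]}$, and let $c(\alpha,\beta)=0$ if there is no such $k$. Then $c$ takes every value on the pairs from any uncountable set. If $b$ codes $a$ and $(t_k:k<\omega)$, then $c$ is $\Delta_1(b)$ over $L_{\omega_1}[b]$.

Let each $z\in2^\omega$ arithmetically code a list $((z_i,k^z_i):i<\omega)$ of elements of $2^\omega\times\omega$, so that every list has uncountably many codes. Put $\chi_z(s)=k_i^z$ for the least $i$ with $s\subset z_i$, and $\chi_z(s)=0$ if there is no such $i$. Let $r_0$ be the zero sequence. For $\beta>0$, let $r_\beta$ be the $<_{L[b]}$-least real, distinct from the earlier ones, whose list has range
$$\{(r_\alpha,c(\alpha,\beta)):\alpha<\beta\}.$$
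Then $R=\{r_\beta:\beta<\omega_1\}$ is $\Sigma^1_2(b)$. For $\alpha<\beta$ and all large $m$ we have $\chi_{r_\beta}(r_\alpha\restriction m)=c(\alpha,\beta)$.

The relation $\{(z,r):(\exists i)\,r=z_i\}$ is Borel with countable vertical sections. By the Kuratowski–Ulam theorem, it is meager in the square of any perfect set. Together with its inverse and the diagonal it covers $R\times R$. So $R$ has no perfect subset.

Finally, suppose that $X\subseteq R$ is uncountable and that $(**)$ fails for each $z\in X$, as witnessed by $n_z,k_z$. The pair $(z\restriction n_z,k_z)$ has a constant value $(s,k)$ on an uncountable subset of $X$. Then $c$ omits $k$ on the corresponding set of ordinals, a contradiction. $\square$

**Proof of claim 8:** We work with functions from $2^{<\omega}$ to $2^{<\omega}$, and write $eq(f,g)$ for the set on which $f$ and $g$ agree. For $x\in2^\omega$ let $e_x(\rho)=x\restriction lg(\rho)$. The $e_x$ form a Cantor family. For $i<2$ let $P_i=\{e_x:\langle1,i\rangle\subset x\}$.

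A set $Y\subseteq2^{<\omega}$ is *dense above $\rho$* if every extension of $\rho$ has an extension in $Y$. It is *somewhere dense* if this holds for some $\rho$, and *nowhere dense* otherwise. An infinite $Y$ *converges* to $b\in2^\omega$ if, for each $n$, all but finitely many of its members extend $b\restriction n$. The nowhere dense sets form an ideal containing the finite sets and the convergent sets. Sets converging to different points are almost disjoint.

For $x\in2^{\le\omega}$, let $x^\circ$ be the sequence of its odd-indexed entries. Take $R$ and $\chi$ from claim 9. By Kondô's theorem there is a coanalytic $B\subseteq\{x\in2^\omega:x(0)=0\}$ which $x\mapsto x^\circ$ maps bijectively onto $R$. So $B$ is uncountable and has no perfect subset.

We define three Borel almost disjoint families of partial functions, all with convergent domains.

**The family $\mathcal P_1$.** For $z\in2^\omega$, a *$z$-sequence* is a partial function $\{(\rho_n,s_n):n<\omega\}$ such that for all $n$:

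a. $lg(\rho_n)=lg(s_n)<lg(\rho_{n+1})$.

b. $z\restriction n\subseteq s_n^\circ$, but $s_n^\circ\not\subset z$.

c. $\chi_z(s_n^\circ)=\#((\rho_i,s_i):i<n)$.

By (b), any infinite part of a $z$-sequence determines $z$. By (c), $z$ and any one term determine all earlier terms. So the $z$-sequences, for all $z$ together, form an almost disjoint family. This family is an injective projection of a Borel set, hence Borel.

Each $z$-sequence is almost disjoint from every $e_x$. Indeed, an infinite intersection would give $x^\circ=z$, and then (b) would make the intersection empty.

Shrink each such sequence, in a Borel way, to an infinite part whose domain converges, say to the leftmost accumulation point of the original domain. Let $\mathcal P_1$ be the resulting family.

**The family $\mathcal P_2$.** Let $F\subseteq2^\omega\times\omega^\omega$ be closed with projection $\{x:x(0)=0\}\setminus B$. Consider the Borel set of tuples $\tau=(x,w,\rho,Y)$ such that $(x,w)\in F$ and $Y$ is dense above $\rho$. Using pairwise disjoint Cantor sets, one above each $\rho$, fix a Borel injection $\tau\mapsto b_\tau\in2^\omega$ with $\rho\subset b_\tau$. Let $\nu_n$ be the first member of $Y$ that extends $b_\tau\restriction(lg(\rho)+n)$ and is longer than the earlier $\nu_i$. Let $\mathcal P_2$ consist of the functions $e_x\restriction\{\nu_n:n<\omega\}$. Their domains converge to the distinct points $b_\tau$.

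The family $\mathcal P_1\cup\mathcal P_2$ is almost disjoint, and its members are almost disjoint from those of $P_0\cup P_1$. Using claim 4, let $\mathcal C=P_0[\mathcal P_1\cup\mathcal P_2]$.

**The family $\mathcal P_3$.** Fix a Borel injection $g\mapsto b_g$ from the total functions into $2^\omega$. Call $Y\subseteq2^{<\omega}$ *$g$-small* if, for some $n$, finitely many $e_x$ cover
$$g\restriction\{\rho\in Y:b_g\restriction n\subseteq\rho\}.$$
The $g$-small sets include the finite sets and are closed under subsets and finite unions. By compactness of the spaces $(2^\omega)^k$, smallness is a Borel property of $(g,Y)$. Call $g$ *wild* if $2^{<\omega}$ is not $g$-small.

Let $g$ be wild, and put $U_\rho=\{x:e_x(\rho)=g(\rho)\}$. This set is either empty or a basic clopen set of level $lg(\rho)$. We start with $Y_0=2^{<\omega}$. Given $Y_n$ which is not $g$-small, let $\rho_n$ be the first member of $Y_n$ extending $b_g\restriction n$ for which
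$$Y_{n+1}=\{\rho\in Y_n:lg(\rho)>lg(\rho_n),\ U_\rho\cap U_{\rho_n}=\emptyset\}$$
is not $g$-small.

To see that $\rho_n$ exists, note that some $\nu,\nu'\in Y_n$ extending $b_g\restriction n$, possibly equal, satisfy $U_\nu\cap U_{\nu'}=\emptyset$. Otherwise these sets $U_\nu$ would have a common point $x$, and $e_x$ would show that $Y_n$ is $g$-small. Every $U_\rho$ with $\rho$ longer than $\nu$ and $\nu'$ misses $U_\nu$ or $U_{\nu'}$. So one of $\nu,\nu'$ is suitable.

Let $q_g=g\restriction\{\rho_n:n<\omega\}$. It is a Borel function of $g$, its domain converges to $b_g$, and it meets each $e_x$ at most once. Let
$$\mathcal P_3=\{\Phi_{\mathcal C}(q_g):g\text{ is wild and }\Phi_{\mathcal C}(q_g)\perp\mathcal C\}.$$

**The counterexample.** Let $\mathcal A=\mathcal C\cup P_1[\mathcal P_3]$. This set is closed. It is ED because each member of $P_1\cup\mathcal P_3$ is almost disjoint from each member of $\mathcal C$. By 4(a), no $g\in\mathcal A^\perp$ contains a member of $\mathcal P_1\cup\mathcal P_2\cup\mathcal P_3$. We establish four properties.

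$(*)_1$ If $x\in B$, then $e_x\in\mathcal A^\perp$.

Indeed, $e_x$ is almost disjoint from all members of $P_0$, $P_1$, $\mathcal P_1$, $\mathcal P_2$ and $\mathcal P_3$.

$(*)_2$ If $g\in\mathcal A^\perp$ and $eq(g,e_x)$ is somewhere dense, then $x\in B$.

If $x(0)=1$, then $\hat e_x\in\mathcal A$ agrees with $e_x$ off a nowhere dense set, so $g\cap\hat e_x$ is infinite. If $x(0)=0$ and $x\notin B$, then $g$ contains a member of $\mathcal P_2$. Both are impossible.

$(*)_3$ If $g\in\mathcal A^\perp$, then above some node $g$ is covered by finitely many $e_x$, each with $eq(g,e_x)$ somewhere dense.

If $g$ were wild, it would contain a member of $\mathcal P_3$ or have infinite intersection with a member of $\mathcal C$. So $g$ is not wild, and above some node it is covered by finitely many $e_x$. Extend that node so that no node above it lies in any of the nowhere dense sets among these $eq(g,e_x)$.

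$(*)_4$ If $g\in\mathcal A^\perp$, then $g\cap e_x$ is infinite for only countably many $x\in B$.

Otherwise, apply claim 9 to $X=\{x^\circ:x\in B,\ g\cap e_x\text{ is infinite}\}$, and get $z$. We build a $z$-sequence inside $g$. Given its first $n$ terms, let $k$ be their code, and let $r=x^\circ$ be given by $(**)$ for $n$ and $k$. Any $(\rho,s)\in g\cap e_x$ with $\rho$ long enough can serve as the next term. Thus $g$ contains a member of $\mathcal P_1$, a contradiction.

Now let $\mathcal E\supseteq\mathcal A$ be an analytic ED family, and put $\mathcal G=\mathcal E\setminus\mathcal A\subseteq\mathcal A^\perp$. The set
$$B'=\{x:(\exists g\in\mathcal G)\ eq(g,e_x)\text{ is somewhere dense}\}$$
is analytic. By $(*)_2$ it is contained in $B$, so it is countable.

By the pigeonhole principle, $k$ given functions can cover at most $k$ members of an ED family above a given node. So $\mathcal G$ is countable, by $(*)_3$. By $(*)_4$ and $(*)_1$, there is $x\in B$ with $e_x\perp\mathcal E$. Hence $\mathcal E$ is not maximal. $\square$

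**Proof of claim 3:** We may assume $\mathcal B\neq\emptyset$. Largeness is a Borel property and is unaffected by finite changes. If a union of two sets is large, then one of them is large. We shall use two Borel operations.

1. Given large sets $W_0\supseteq^*W_1\supseteq^*\cdots$, take the union over $n$ of the first finite subset of $W_0\cap\dots\cap W_n$ of norm at least $n$. This is a large subset of $W_0$, almost contained in every $W_n$.

2. Given a large $W_0$ and sets $U_n$, let $W_{n+1}=W_n\cap U_n$ if this is large, and $W_{n+1}=W_n\setminus U_n$ otherwise. Then apply (1). The result is a large subset of $W_0$ that is, for each $n$, almost contained in $U_n$ or almost disjoint from it.

Fix a pruned tree $T$ on $\omega$ and a continuous bijection $\varphi:[T]\to\mathcal B$. For $s\in T$, let $a_s$ be the set of pairs $(j,v)$ with $j<lg(s)$ that belong to $\varphi(x)$ for every branch $x\supset s$. These sets are finite, they increase with $s$, and $\varphi(x)=\bigcup_na_{x\restriction n}$.

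On pairs of incomparable nodes, put $(s',t')\prec(s,t)$ if
$$s\subsetneq s',\qquad t\subsetneq t',\qquad a_s\cap a_t\subsetneq a_{s'}\cap a_{t'}.$$
An infinite descending sequence would give two distinct members of $\mathcal B$ with infinite intersection. So $\prec$ is well-founded. Fix a countable ordinal $\gamma$ above all its ranks, and a cofinal $\omega$-sequence in each limit ordinal $\le\gamma$. None of this depends on $X$.

Given a large $X$, we define for $\alpha\le\gamma$ a $\subseteq^*$-decreasing sequence of large sets $X_\alpha\subseteq X$ and a decreasing sequence of trees $T_\alpha$. Let $X_0=X$ and $T_0=T$. For $s\in T_\alpha$ let
$$U^\alpha_s=\bigcup\{a_{s'}:s\subsetneq s'\in T_\alpha\}.$$
Obtain $X_{\alpha+1}$ by applying (2) to $X_\alpha$ and these sets, and let
$$T_{\alpha+1}=\{s\in T_\alpha:X_{\alpha+1}\subseteq^*U_s^\alpha\}.$$
At limits, intersect the trees and apply (1) along the fixed cofinal sequence. By induction, $X_\alpha$ and $T_\alpha$ are Borel functions of $X$. Put $\Phi_{\mathcal B}(X)=X_\gamma$.

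We show by induction that if $s,t\in T_\alpha$ are incomparable, then $(s,t)$ has rank at least $\alpha$. Only the successor step needs an argument. If $s,t\in T_{\alpha+1}$, then $U_s^\alpha\cap U_t^\alpha$ is infinite. So there are $s',t'\in T_\alpha$ with $(s',t')\prec(s,t)$, as required. It follows that $T_\gamma$ has at most one branch.

Any other branch $x$ of $T$ lies in $[T_\alpha]\setminus[T_{\alpha+1}]$ for some $\alpha<\gamma$. Choose $s\subset x$ outside $T_{\alpha+1}$. Then $\varphi(x)\subseteq U_s^\alpha$ and $U_s^\alpha\perp X_{\alpha+1}$, so $\varphi(x)\perp X_\gamma$.

Finally, the set of large $X$ for which $\Phi_{\mathcal B}(X)\perp\mathcal B$ fails is the projection of the Borel set
$$\{(X,f):f\in\mathcal B,\ f\cap\Phi_{\mathcal B}(X)\text{ is infinite}\}.$$
We have just shown that this projection is injective, so its image is Borel. $\square$

The same method applies beyond analytic families.

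**Theorem 10:** Let $\kappa$ be Mahlo in $V\models\mathrm{ZFC}$, and let $G\subseteq\mathrm{Col}(\omega,<\kappa)$ be generic. In $V[G]$, every projective ED family is contained in a projective MED family. In $L(\mathbb R)^{V[G]}$, every ED family is contained in a MED family.

By [Ma], the latter model has no infinite mad families.

**Proof:** Work in $V[G]$, and let $\mathcal A$ be an ED family definable from a real and ordinals. It suffices to find a MED extension that is projectively definable using $\mathcal A$ as a predicate. Let $E$ be a maximal ED subfamily of $\mathcal J=\mathcal A^\perp$. If $E$ is countable we are done, so assume it is uncountable.

Fix a name $\dot E$ for $E$. By the $\kappa$-c.c., there is in $V$ a club of $\alpha<\kappa$ such that:

a. For each nice name $\dot x\in V_\alpha$ for a real, $V_\alpha$ contains a maximal antichain deciding "$\dot x\in\dot E$".

b. For all nice names $\dot S,\dot F\in V_\alpha$ for codes of a tree on $\omega$ and of a finite set of reals, $V_\alpha$ contains a nice name forced to lie in $([\dot S]\cap\dot E)\setminus\dot F$ whenever that set is nonempty.

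Take an inaccessible $\alpha$ in this club such that $M=V[G\restriction\alpha]$ contains the real parameter. Every real of $M$ has a nice name in $V_\alpha$. So $E_0=E\cap M$ belongs to $M$, by (a). Call a tree $S\in M$ *small* if $[S]\cap E_0$ is finite. By (b), $[S]\cap E\subseteq M$ for every small $S$.

The reals of $M$ are countable in $V[G]$, so there is $g\in E\setminus M$. It belongs to $\mathcal J$ and is a branch of no small tree. By Solovay's factor lemma and homogeneity, there are a forcing $\mathbb Q\in M$ of size less than $\kappa$ and a name $\dot g$ such that $\dot g^H$ has these two properties for every $M$-generic $H\subseteq\mathbb Q$ in $V[G]$. For $q\in\mathbb Q$, let $S_q\in M$ be the tree of initial segments of $\dot g$ that are possible below $q$. Some $\dot g^H$ is a branch of $S_q$, so $S_q$ is not small.

List the dense open subsets of $\mathbb Q$ in $M$ as $(O_i:i<\omega)$. Let $T$ be the tree of pairs $(s,(q_i:i<lg(s)))$ such that the $q_i$ decrease, $q_i\in O_i$, and $q_i\Vdash s\restriction(i+1)\subset\dot g$. Then $\mathrm{proj}[T]\subseteq\mathcal J$, and each $T(u)$ is some $S_q$. Claim 6, applied to $E_0$, gives a Cantor family $P\subseteq\mathcal J$.

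Fix a Borel injection $f\mapsto e_f$ of $\omega^\omega$ into $P$, and let $p_f=\Phi_P(f\restriction D_f)$. Whenever $f\in\mathcal J$ and $p_f\perp P$, overwrite $e_f$ by $p_f$ on $\mathrm{dom}(p_f)$. Leave the other members of $P$ unchanged. The result is an ED subfamily of $\mathcal J$, and the two cases in the proof of claim 5 show that it is maximal in $\mathcal J$. Its union with $\mathcal A$ is as required. $\square$

We do not know whether an inaccessible cardinal suffices in theorem 10.
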